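\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Representable Noetherian Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
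A ring is \emph{representable} if it embeds in a matrix ring over a field. It has been an open question whether every noetherian PI algebra, or at least every artinian one, is representable. We show that the answer is negative over every field, and we determine exactly when an embedding exists. A left noetherian ring $R$ containing a field is representable if and only if the operators $x\mapsto\sum_i a_ixb_i$ on $R$ form a finitely generated left $R$-module. When no field is assumed, the same condition characterizes the left noetherian subrings of Artin algebras. We also determine which left noetherian rings occur as semi-invariant subrings of Artin algebras.

The following are consequences. (1) Every quotient of a representable left noetherian ring is representable. (2) So are its finite extensions and the endomorphism rings of its finitely generated modules. (3) A left noetherian PI algebra of finite Gelfand--Kirillov dimension over a perfect field is representable.
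\end{abstract}

\maketitle

\section{Preface}

Rings have a unity, which is shared by subrings and respected by homomorphisms. Modules are left modules. We write $\Cent(R)$ for the center of $R$ and $\Jac(R)$ for its Jacobson radical. If $I$ is an ideal and $M$ is a module, then $M[I]=\{m\in M: Im=0\}$. A \emph{Noether algebra} (resp.\ \emph{Artin algebra}) is a ring that is finitely generated (f.g.) as a module over a noetherian (resp.\ artinian) central subring.

\medskip

A ring is \emph{representable} if it embeds in $\Mat_n(K)$ for some field $K$ and some $n$. Such a ring satisfies a polynomial identity. The converse fails even for affine algebras (\cite{Sm}, \cite{Le}), and deciding which PI algebras are representable is one of the basic problems of PI theory. Representability is known for the following noetherian PI algebras over a field:
\begin{enumerate}
\item[(1)] affine algebras that are noetherian on one side (Anan'in \cite{An});
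\item[(2)] Noether algebras (Beidar \cite{Be}; see also Rowen and Small \cite{RS});
\item[(3)] left noetherian algebras that are f.g.\ modules over a suitable subalgebra, for instance a commutative noetherian one (Greenfeld and Rowen \cite{GR}).
\end{enumerate}
Is every left noetherian PI algebra representable? This question is the subject of \cite{GR}, where it is recorded as open even for artinian algebras. We answer it negatively, and we give a necessary and sufficient condition for representability.

Section \ref{S:semi} builds on First's work on semi-invariant subrings \cite{Fi}. There a ring is studied through an ambient ring in which it is a centralizer, and Fitting decompositions pass between the two because they are unique. For example, $R$ is the centralizer of its right multiplications in $\End_\Z(R)$. Our condition for representability concerns a subring of $\End_\Z(R)$, the \emph{multiplication ring}
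\[
\Mult(R)=\Bigl\{x\mapsto \textstyle\sum_{i=1}^m a_ixb_i \;:\; m\geq 1,\ a_i,b_i\in R\Bigr\}\subseteq\End_\Z(R).
\]
It is a left $R$-module via $(af)(x)=af(x)$. Call $R$ \emph{multiplication-finite} if this module is finitely generated.

\begin{thm}\label{TH:main}
The following conditions on a left noetherian ring $R$ are equivalent:
\begin{enumerate}
\item[(a)] $R$ embeds in an Artin algebra.
\item[(b)] $R$ embeds in a Noether algebra.
\item[(c)] There is a finite set $Y\subseteq R$ on which no nonzero element of $\Mult(R)$ vanishes identically.
\item[(d)] $R$ is multiplication-finite.
\end{enumerate}
If $R\neq 0$ is an algebra over a perfect field $F$, they are also equivalent to:
\begin{enumerate}
\item[(e)] $R$ embeds as an $F$-algebra in $\Mat_n(K)$ for some field $K\supseteq F$ and some $n$.
\end{enumerate}
\end{thm}

No polynomial identity is assumed. Since prime fields are perfect, the theorem decides representability for every left noetherian ring containing a field. It has the following consequences.
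\begin{enumerate}
\item[(1)] Over every field there is a local PI algebra, of length $2$ on each side, that is not representable (Theorem \ref{TH:counter}).
\item[(2)] Every nonzero quotient of a representable left noetherian ring is representable (Corollary \ref{CR:quotient}).
\item[(3)] Representability passes from a left noetherian ring to the endomorphism rings of its f.g.\ modules, and to ring extensions that are f.g.\ as left modules (Corollary \ref{CR:end}).
\item[(4)] A left noetherian PI ring embeds in an Artin algebra if it is affine over its center. It is representable if it has finite Gelfand--Kirillov dimension over a perfect field (Corollary \ref{CR:omega}).
\item[(5)] The left noetherian semi-invariant subrings of Artin algebras are, up to isomorphism, the multiplication-finite left artinian rings. Every ring satisfying the conditions of Theorem \ref{TH:main} has an epimorphic extension of this kind (Theorems \ref{TH:semi} and \ref{TH:hull}).
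\end{enumerate}
As statements about ring embeddings, (3) and (4) contain the three cases listed earlier.

The difficult implications of Theorem \ref{TH:main} are (d)$\Rightarrow$(a) and (d)$\Rightarrow$(e). We build a faithful module of finite length over a commutative coefficient ring, adding one composition factor at a time. The obstruction to each step is a class in $\Ext^2$, represented by a possibly infinite matrix built from commutators. Condition (d) forces this matrix to have finite rank, and an obstruction of finite rank disappears after a finite enlargement of the module.

Several ingredients are classical. Condition (c) is Gabriel's condition H for the $\Mult(R)$-module $R$. Lemma \ref{LM:smooth}(ii) is a form of the Hochschild--Kostant--Rosenberg theorem \cite{HKR} in degree two, and Theorem \ref{TH:injective} is a statement of Artin--Rees type whose commutative prototype is due to Matlis \cite{Mt}. The results of \cite{Fi} are used in Section \ref{S:semi}.

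Section \ref{S:prelim} collects the facts we quote, and Section \ref{S:mult} proves the easy implications. Section \ref{S:rank} treats obstructions of finite rank, and Section \ref{S:finite} completes the proof of Theorem \ref{TH:main}. Section \ref{S:semi} concerns semi-invariant subrings. Counterexamples, applications and remaining questions occupy Sections \ref{S:counter}--\ref{S:further}.

\section{Preliminaries}\label{S:prelim}

We need two theorems on prime rings. For the first see \cite[\S13.6]{MR}, and for the second see \cite{Ma} or \cite[\S2.3]{BMM}.

\begin{thm}[Posner]\label{TH:posner}
Let $P$ be a prime ideal of $R$ such that $R/P$ is PI. Inverting the nonzero central elements of $R/P$ gives a simple ring $Q(P)$ that is finite dimensional over its center $Z(P)$, the fraction field of $\Cent(R/P)$. In particular, every nonzero ideal of $R/P$ contains a nonzero central element.
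\end{thm}

\begin{thm}[Martindale]\label{TH:martindale}
Let $R$ be a prime ring with extended centroid $C$, and let $a_i,b_i\in RC$ for $1\leq i\leq m$. If the $b_i$ are linearly independent over the field $C$ and $\sum_i a_ixb_i=0$ for all $x\in R$, then all $a_i$ are zero.
\end{thm}

A subring $R_0\subseteq R$ is \emph{semi-invariant} if it is the common equalizer of a family of pairs of ring homomorphisms defined on $R$. By \cite[Pr.\ 3.1]{Fi}, this holds if and only if $R_0$ is the centralizer in $R$ of a subset of some ring containing $R$. An element $a\in R$ is \emph{$\pi$-regular} if the chains $(a^nR)_n$ and $(Ra^n)_n$ stabilize.

\begin{thm}[{\cite[Pr.\ 4.2, Th.\ 4.6]{Fi}}]\label{TH:first}
\begin{enumerate}
\item[(i)] An element $a\in R$ is $\pi$-regular if and only if it commutes with an idempotent $e$ such that $ae$ is invertible in $eRe$ and $a(1-e)$ is nilpotent. This idempotent is unique.
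\item[(ii)] Semi-invariant subrings of semiprimary rings are semiprimary.
\end{enumerate}
\end{thm}

In (i), write $a^D$ for the inverse of $ae$ in $eRe$. This is the Drazin inverse \cite{Dr}, and $e=aa^D$. By uniqueness, every ring homomorphism $\psi$ defined on $R$ satisfies
\begin{equation}\label{EQ:drazin}
\psi(a^D)=\psi(a)^D .
\end{equation}

The following standard facts will be used without further comment.
\begin{enumerate}
\item[(1)] If $M$ is a f.g.\ module over a left noetherian ring, then $\Ext^n(M,-)$ commutes with directed unions, and $\Ext^n(M,W)$ is naturally a subquotient of a finite power of $W$.
\item[(2)] If a central element acts bijectively on $M$ and as zero on $N$, then $\Ext^n(M,N)=0$ for all $n\geq0$.
\item[(3)] If $\Delta$ is a central localization of a ring $\Lambda$, then restriction $\Ext^n_\Delta(M,N)\to\Ext^n_\Lambda(M,N)$ is bijective for all $\Delta$-modules $M,N$.
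\end{enumerate}

Finally, let $k$ be a field, let $V$ be a $k$-space with a possibly infinite basis $(X_i)_{i\in I}$, and let $B=\Sym(V)$. For a $B$-module $U$, the groups $\Ext_B^n(k,U)$ are computed by the Koszul complex $\Hom_k(\bigwedge^\bullet V,U)$, which is functorial in $V$ and $U$. Its $1$-cochains are families $(u_i)$ in $U$, its $2$-cochains are alternating matrices over $U$, and the differential of $(u_i)$ is $(X_iu_j-X_ju_i)_{i,j}$. An extension of $k$ by $U$ is represented by $(X_ie)_i$, where $e$ lifts $1\in k$. Signs will play no role.

\section{Multiplication-Finite Rings}\label{S:mult}

In this section we reduce condition (d) to a condition on prime ideals. For $z\in R$, let $\ad z\in\Mult(R)$ be the operator $x\mapsto[z,x]=zx-xz$. K\"ahler differentials are denoted by $\Omega$.

\begin{dfn}
A prime ideal $P$ of $R$ is \emph{admissible} if $R/P$ is PI and there is a set $\mathcal Z\subseteq R$ of elements central modulo $P$ such that:
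\begin{enumerate}
\item[(A)] the differentials $d(z+P)$, $z\in\mathcal Z$, span $\Omega_{Z(P)/\Z}$ over $Z(P)$;
\item[(B)] the operators $\ad z$, $z\in\mathcal Z$, generate a f.g.\ $R$-submodule of $\Mult(R)$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{LM:quotient}
Quotients of multiplication-finite rings are multiplication-finite.
\end{lem}

\begin{proof}
Every ideal $I$ is stable under $\Mult(R)$, and the resulting map $\Mult(R)\to\Mult(R/I)$ is $R$-linear and onto.
\end{proof}

\begin{prp}\label{PR:easy}
In Theorem \ref{TH:main} we have {\rm(e)}$\Rightarrow${\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}$\Rightarrow${\rm(d)}. Moreover, {\rm(d)} implies that every prime ideal of $R$ is admissible.
\end{prp}

\begin{proof}
The first two implications are trivial.

(b)$\Rightarrow$(c): Let $R\subseteq\Gamma$, where $\Gamma$ is f.g.\ over a noetherian central subring $C$. The $C$-module $RC$ is generated by a finite set $Y\subseteq R$. An operator $x\mapsto\sum a_ixb_i$ is $C$-linear on $\Gamma$, so if it vanishes on $Y$, then it vanishes on $R$.

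(c)$\Rightarrow$(d): Restriction to $Y$ embeds the $R$-module $\Mult(R)$ in $R^Y$.

Now assume (d) and let $P$ be prime. Put $\bar R=R/P$ and let $C$ be its extended centroid. By Lemma \ref{LM:quotient}, the module $\Mult(\bar R)$ is generated by the right multiplications by finitely many elements $y_1,\dots,y_m$. Number them so that $y_1,\dots,y_s$ is a basis of $\sum_i Cy_i$. For each $r\in\bar R$ there are then $a_i\in\bar RC$ with $xr=\sum_{i\leq s}a_ixy_i$ for all $x\in\bar R$. Theorem \ref{TH:martindale} forces $r\in\sum_i Cy_i$. Thus $\bar RC$ is finite dimensional over $C$, and $\bar R$ is PI.

Let $\mathcal Z$ be the full preimage of $\Cent(\bar R)$ in $R$. Then (A) holds because $Z(P)$ is the fraction field of $\Cent(\bar R)$, and (B) holds because $\Mult(R)$ is a noetherian $R$-module.
\end{proof}

\section{Classes of Finite Rank}\label{S:rank}

This section is commutative. Let $Z$ and $k$ be extension fields of a perfect field $F_0$, and let $\chi:Z\to k$ be an $F_0$-embedding. Put $A=Z\otimes_{F_0}k$, and let $\m$ be the kernel of the $k$-algebra map $A\to k$ induced by $\chi$. There is an isomorphism
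\begin{equation}\label{EQ:cotangent}
\Omega_{Z/F_0}\otimes_Zk\cong\m/\m^2,\qquad dz\otimes1\mapsto z\otimes1-1\otimes\chi(z).
\end{equation}
The ring $A$ need not be noetherian. However, $Z/F_0$ is separable, so $A$ is formally smooth over $k$ \cite[Th.\ 26.9]{Ms}. That is, $k$-algebra maps from $A$ lift along surjections of commutative $k$-algebras with nilpotent kernel.

Fix elements $(x_i)_{i\in I}$ of $\m$ that give a $k$-basis of $\m/\m^2$. Let $B=k[X_i:i\in I]$, let $\n$ be the ideal generated by the variables, and map $B$ to $A$ by $X_i\mapsto x_i$. Call an $A$-module (resp.\ $B$-module) \emph{small} if it is finite dimensional over $k$ and is killed by a power of $\m$ (resp.\ $\n$).

\begin{lem}\label{LM:smooth}
\begin{enumerate}
\item[(i)] The map $B/\n^n\to A/\m^n$ is bijective for all $n$. Hence small $A$-modules and small $B$-modules are the same.
\item[(ii)] If $U$ is small, then restriction $\Ext_A^2(k,U)\to\Ext_B^2(k,U)$ is injective.
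\end{enumerate}
\end{lem}

\begin{proof}
(i) The map is bijective for $n\leq2$, and therefore surjective for all $n$. For $n>2$, lift $A\to A/\m^2\cong B/\n^2$ to a map $A\to B/\n^n$. This lift kills $\m^n$. The composite $B/\n^n\to A/\m^n\to B/\n^n$ induces the identity on $\n/\n^2$, hence on $\n^j/\n^{j+1}$ for all $j<n$. It is therefore injective.

(ii) Suppose first that $U=k$. The group $\Ext_A^2(k,k)$ is the Hochschild cohomology group classifying square-zero extensions $0\to k\to\tilde A\to A\to0$ of associative $k$-algebras, where $\m$ acts as zero on both sides of the kernel. The commutator in $\tilde A$ induces a map $A\times A\to k$ that is a derivation in each variable, and so is determined by its values on the pairs $(x_i,x_j)$. If the class restricts to zero over $B$, then the $x_i$ have commuting lifts to $\tilde A$. Thus $\tilde A$ is commutative, and the extension splits by formal smoothness.

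For general $U\neq0$, choose an exact sequence $0\to U_1\to U\to k\to0$ and compare the sequences
\[
\Ext^1(k,k)\to\Ext^2(k,U_1)\to\Ext^2(k,U)\to\Ext^2(k,k)
\]
over $A$ and over $B$. Restriction is bijective on the first term, which is the dual of $\m/\m^2\cong\n/\n^2$. It is injective on the last term, and on the second by induction on $\dim U$. Hence it is injective on the third.
\end{proof}

\begin{dfn}
Let $U$ be small. A class in $\Ext_A^2(k,U)$ has \emph{finite rank} if its restriction to $B$ is represented by a Koszul cocycle $(u_{ij})$ whose rows span a finite dimensional subspace of $U^I$.
\end{dfn}

Homomorphisms of small modules carry classes of finite rank to classes of finite rank.

\begin{prp}\label{PR:rank}
If $\xi\in\Ext_A^2(k,U)$ has finite rank, then there is a small module $U'\supseteq U$ such that $\xi$ maps to zero in $\Ext_A^2(k,U')$.
\end{prp}

\begin{proof}
Let $V=\bigoplus_i kX_i$, and view $(u_{ij})$ as an alternating map $\omega:V\times V\to U$. The subspace
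\[
V_0=\{v\in V: vU=0\text{ and }\omega(v,V)=0\}
\]
has finite codimension. Thus $B_0=\Sym(V/V_0)$ is a polynomial ring in finitely many variables. Now $U$ is a $B_0$-module and $\omega$ descends to $V/V_0$, so the restriction of $\xi$ to $B$ comes from a class $\xi_0\in\Ext_{B_0}^2(k,U)$.

The injective hull of $U$ over $B_0$ is a directed union of finite dimensional modules, each killed by a power of $\n$ \cite[Th.\ 18.4]{Ms}. Hence $\xi_0$ maps to zero in $\Ext_{B_0}^2(k,U')$ for one such module $U'\supseteq U$. By Lemma \ref{LM:smooth}(i), $U\subseteq U'$ is an inclusion of small $A$-modules. The image of $\xi$ in $\Ext_A^2(k,U')$ restricts to zero over $B$, so it is zero by Lemma \ref{LM:smooth}(ii).
\end{proof}

\section{Locally Finite Modules}\label{S:finite}

We now construct the embeddings. Throughout this section, $F$ is either $\Z$ or a perfect field, and $R$ is a left noetherian $F$-algebra. By a \emph{coefficient ring} $K$ we mean the following.
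\begin{enumerate}
\item[(1)] If $F$ is a field, $K$ is an algebraically closed field containing $F$.
\item[(2)] If $F=\Z$, then $K$ is either an algebraically closed field of characteristic $0$, or the ring of Witt vectors of an algebraically closed field of characteristic $p$. The latter is a discrete valuation ring with maximal ideal $pK$.
\end{enumerate}
In each case $K$ is flat over $F$ and is local, with an algebraically closed residue field $k$.

Put $\Lambda=R\otimes_FK$. Call a $\Lambda$-module \emph{finite} if it has finite length over $K$. For a $\Lambda$-module $E$, let $E_\fin$ be the directed union of its finite submodules. Since $\Lambda$ is flat over $R$, injective $\Lambda$-modules are injective over $R$.

\begin{lem}\label{LM:key}
Let $P$ be an admissible prime of $R$ and let $E$ be an injective $\Lambda$-module. Let $W,Y\subseteq E$ be submodules such that $W$ is finite, $W+E[P]\subseteq Y$ and $PY\subseteq W$. Assume that
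\[
L=Y/(W+E[P])
\]
is simple and finite, with $\ann_RL=P$. Then $Y\subseteq E_\fin+E[P]$.
\end{lem}

\begin{proof}
Put $\bar\Lambda=\Lambda/P\Lambda$ and $U=W[P]$. The module $E[P]$ is injective over $\bar\Lambda$. Let $\eta$ be the class of the extension of $\bar\Lambda$-modules
\[
0\to E[P]/U\to Y/W\to L\to0,
\]
and let $\xi\in\Ext_{\bar\Lambda}^2(L,U)$ be its image under the connecting isomorphism.

\smallskip
\emph{Step 1: It suffices to find a finite $\bar\Lambda$-module $\tilde U\supseteq U$ in which $\xi$ becomes zero.}
The inclusion $U\subseteq E[P]$ extends to $\tilde U$. Replacing $\tilde U$ by its image, we may assume $\tilde U\subseteq E[P]$. By naturality of the connecting isomorphism, $\eta$ then maps to zero in $\Ext_{\bar\Lambda}^1(L,E[P]/\tilde U)$. This says that $Y/(W+\tilde U)\to L$ splits. Let $W'/(W+\tilde U)$ be the image of a splitting. Then $W'$ is finite and $Y=W'+E[P]$.

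\smallskip
\emph{Step 2: Passing to the center of $Q(P)$.}
The maximal ideal of $K$ kills $L$. In the Witt vector case this gives $p\in P$, so $\bar\Lambda$ is always a $k$-algebra. By Schur's Lemma, $Z_0=\Cent(R/P)$ acts on $L$ through a homomorphism $\chi:Z_0\to k$. It is injective because $\ann_RL=P$, so it extends to $Z=Z(P)$.

Let $F_0$ be $F$ if $F$ is a field, and the prime field of $Z$ otherwise. Inverting the nonzero elements of $Z_0$ in $\bar\Lambda$ gives $\Delta=Q(P)\otimes_{F_0}k$. This ring is free of finite rank over its central subring $A=Z\otimes_{F_0}k$, to which Section \ref{S:rank} applies.

Write $U=U_0\oplus U_1$, where $U_0$ is the generalized eigenspace of $Z_0$ belonging to $\chi$ and $U_1$ is the sum of the other generalized eigenspaces. Both summands are $\bar\Lambda$-submodules. Some element of $Z_0\otimes_FK$ acts as $1$ on $L$ and as $0$ on $U_1$, so $\Ext_{\bar\Lambda}^2(L,U_1)=0$. The nonzero elements of $Z_0$ act bijectively on $L$ and $U_0$. We may therefore regard $\xi$ as an element of $\Ext_\Delta^2(L,U_0)$.

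As an $A$-module, $U_0$ is small, and $L=k\ell_1\oplus\dots\oplus k\ell_d$ is a sum of copies of $A/\m$. Thus the restriction of $\xi$ to $A$ consists of classes $\xi_1,\dots,\xi_d\in\Ext_A^2(k,U_0)$.

\smallskip
\emph{Step 3: Each $\xi_s$ has finite rank.}
Let $\mathcal Z$ satisfy (A) and (B). Choose $(z_i)_{i\in I}$ in $\mathcal Z$ whose differentials form a basis of $\Omega_{Z/F_0}$. Let $c_i\in K$ lift $\chi(z_i+P)$, and put
\[
x_i=z_i\otimes1-1\otimes c_i\in\Lambda .
\]
The images of the $x_i$ in $\bar\Lambda$ are central, and by \eqref{EQ:cotangent} their images in $A$ give a basis of $\m/\m^2$. We use this basis to define $B$. The composite $B\to A\to\Delta$ then factors through $\bar\Lambda$, so we can compute the restriction of $\xi_s$ to $B$ from $\eta$.

Lift $\ell_s$ to $e\in Y$. Since $x_i\ell_s=0$, we can write $x_ie=w_i+u_i$ with $w_i\in W$ and $u_i\in E[P]$. The restriction of $\eta$ to the $B$-module $k\ell_s$ is represented by $(u_i+U)_i$. Hence the restriction of $\xi_s$ is represented by the projection to $U_0$ of the matrix
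\begin{equation}\label{EQ:cocycle}
u_{ij}=x_iu_j-x_ju_i=[z_i,z_j]e-x_iw_j+x_jw_i\in U .
\end{equation}
We examine the $i$-th row of each of the three terms on the right.

The row $(x_iw_j)_j$ lies in the image of the $K$-linear map $\End_K(W)\to W^I$, $g\mapsto(gw_j)_j$. The row $(x_jw_i)_j$ lies in the image of the $K$-linear map $W\to W^I$, $w\mapsto(x_jw)_j$.

For the remaining term, (B) provides $y_1,\dots,y_m\in\mathcal Z$ and $a_{it}\in R$ such that $\ad z_i=\sum_{t=1}^m a_{it}\ad y_t$ for all $i$. Put $v_{tj}=[y_t,z_j]e$. These elements lie in $PY\subseteq W$, and
\[
[z_i,z_j]e=\sum_{t=1}^m a_{it}v_{tj}.
\]
So the row $([z_i,z_j]e)_j$ lies in the image of the $K$-linear map
\[
\End_K(W)^m\to W^I,\qquad (g_t)_t\mapsto\Bigl(\sum_t g_tv_{tj}\Bigr)_j .
\]

These three maps do not depend on $i$, and their domains have finite length over $K$. The rows of \eqref{EQ:cocycle} therefore span a finite dimensional $k$-subspace of $U^I$, as claimed.

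\smallskip
\emph{Step 4: Conclusion.}
Applying Proposition \ref{PR:rank} $d$ times, we get a small $A$-module $U'\supseteq U_0$ in which all $\xi_s$ become zero. The $\Delta$-module $U''=\Hom_A(\Delta,U')$ is finite dimensional, and $U_0$ embeds in it by $u\mapsto(\delta\mapsto\delta u)$. Since $\Delta$ is free over $A$, adjunction gives
\[
\Ext_\Delta^2(L,U'')\cong\Ext_A^2(L,U').
\]
Under this isomorphism the image of $\xi$ corresponds to the image of $(\xi_1,\dots,\xi_d)$, which is zero. Thus $\tilde U=U''\oplus U_1$ is as required in Step 1.
\end{proof}

\begin{thm}\label{TH:injective}
Assume that every prime ideal of $R$ is admissible. If $E$ is an injective $\Lambda$-module, then $E_\fin$ is an injective $R$-module.
\end{thm}

\begin{proof}
Since $E$ is injective over $R$, for every ideal $I$ of $R$ we have
\begin{equation}\label{EQ:ext}
\Ext_R^1(R/I,E_\fin)\cong\{e\in E: Ie\subseteq E_\fin\}\big/(E_\fin+E[I]).
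\end{equation}
Suppose the theorem fails. By Baer's criterion there is a f.g.\ $R$-module $M$ with $\Ext_R^1(M,E_\fin)\neq0$. Choose $M$ with $P=\ann_RM$ maximal. If $I,J\supsetneq P$ were ideals with $IJ\subseteq P$, then both $JM$ and $M/JM$ would have larger annihilators, giving $\Ext_R^1(M,E_\fin)=0$. So $P$ is prime. Let $H$ be the right-hand side of \eqref{EQ:ext} for $I=P$. It is a $\Lambda$-module killed by $P$.

We claim that $H\neq0$. For some $n\geq1$, the $Q(P)$-module $Q(P)\otimes_RM^n$ is free. Clearing the central denominators of a basis, we obtain a submodule $N\cong(R/P)^m$ of $M^n$ such that $M^n/N$ is killed by a nonzero central element of $R/P$. By the maximality of $P$, the group $\Ext_R^1(M^n,E_\fin)$ embeds in $\Ext_R^1(N,E_\fin)\cong H^m$. The claim follows.

Next, if $z\in R$ is nonzero and central modulo $P$, then $z$ acts injectively on $H$. Indeed, suppose $Pe\subseteq E_\fin$ and $ze\in E_\fin+E[P]$. The module $E[P]$ is injective over $R/P$, so $zE[P]=E[P]$. After changing $e$ by an element of $E[P]$, we may therefore assume $ze\in E_\fin$. Then $Ie\subseteq E_\fin$ for the ideal $I=P+Rz\supsetneq P$. By \eqref{EQ:ext} and the maximality of $P$, we get $e\in E_\fin+E[I]\subseteq E_\fin+E[P]$.

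Let $e$ represent a nonzero element of $H$, and write $P=Rp_1+\dots+Rp_r$. Then $Pe$ lies in a finite submodule $W_0\subseteq E$. Consider the $\Lambda$-module $Y_0=\{y\in E: Py\subseteq W_0\}$. The map $y\mapsto(p_1y,\dots,p_ry)$ embeds $Y_0/E[P]$ $K$-linearly in $W_0^r$. Thus the image of $Y_0$ in $H$ is finite and nonzero, and it contains a simple submodule $L$. By the previous paragraph and Theorem \ref{TH:posner}, $\ann_RL=P$.

Let $Y_1\subseteq Y_0$ be the preimage of $L$. The kernel of $Y_1\to L$ lies in $E_\fin+E[P]$ and is finite modulo $E[P]$. Hence it lies in $W+E[P]$ for some finite submodule $W$ with $W_0\subseteq W\subseteq E$. Put $Y=Y_1+W$. Then $PY\subseteq W$, and $Y/(W+E[P])$ maps isomorphically onto $L\subseteq H$. Lemma \ref{LM:key} now says that the image of $Y$ in $H$ is zero, a contradiction.
\end{proof}

\begin{cor}\label{CR:modules}
Assume that every prime ideal of $R$ is admissible, and let $M$ be a f.g.\ $R$-module. Then there are coefficient rings $K_1,\dots,K_r$ and finite $R\otimes_FK_i$-modules $W_i$ such that $M$ embeds in the $R$-module $W_1\oplus\dots\oplus W_r$. If $F$ is a field, one can take $r=1$.
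\end{cor}

\begin{proof}
Every nonzero submodule of $M$ contains a nonzero submodule $N$ all of whose nonzero submodules have the same annihilator, and this annihilator is prime. Since $M$ is noetherian, it has an essential submodule $N_1\oplus\dots\oplus N_r$ with each $N_i$ of this kind.

Let $P_i=\ann_RN_i$. A nonzero central element of $R/P_i$ acts injectively on $N_i$, since otherwise its kernel would be a nonzero submodule with a larger annihilator. So $N_i$ embeds in
\[
(Q(P_i)\otimes_RN_i)\otimes_{Z(P_i)}k_i,
\]
where $k_i$ is any algebraically closed field containing $Z(P_i)$. This is a finite module over $R\otimes_FK_i$, for a coefficient ring $K_i$ with residue field $k_i$. Embed it in an injective $R\otimes_FK_i$-module $E_i$.

By Theorem \ref{TH:injective}, the embedding $\bigoplus_i N_i\to\bigoplus_i(E_i)_\fin$ extends to $M$. The extension is injective because $\bigoplus_i N_i$ is essential. Since $M$ is f.g., its image lies in $\bigoplus_i W_i$ for some finite $W_i\subseteq E_i$. If $F$ is a field, we can choose all the $k_i$ to be the same extension of $F$, and then combine the $W_i$ into one module.
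\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:main}]
By Proposition \ref{PR:easy}, it remains to prove (a) and (e) when all primes of $R$ are admissible. Apply Corollary \ref{CR:modules} to $M=R$. The module $\bigoplus_i W_i$ is faithful, so $R$ embeds as an $F$-algebra in the Artin algebra $\prod_i\End_{K_i}(W_i)$. Taking $F=\Z$ gives (a). If $F$ is a perfect field, taking $r=1$ gives (e).
\end{proof}

The proof shows that conditions (a)--(d) are also equivalent to all primes of $R$ being admissible.

\section{Semi-Invariant Subrings of Artin Algebras}\label{S:semi}

Here we refine the embeddings just constructed. In both theorems of this section, the Artin algebra can be taken to be a matrix ring over a field whenever $R$ contains a field.

\begin{thm}\label{TH:semi}
A left noetherian ring $R$ is isomorphic to a semi-invariant subring of an Artin algebra if and only if it is left artinian and multiplication-finite.
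\end{thm}

\begin{proof}
A semi-invariant subring of an Artin algebra is semiprimary by Theorem \ref{TH:first}(ii). If it is left noetherian, it is therefore left artinian, and it is multiplication-finite by Theorem \ref{TH:main}.

Conversely, let $R$ be left artinian and multiplication-finite. Take $F$ to be the prime field if $R$ contains a field, and $\Z$ otherwise. Put $S=R/\Jac(R)$ and choose $d$ with $\Jac(R)^d=0$. By Corollary \ref{CR:modules}, $S$ embeds in a sum $W^{(0)}=\bigoplus_i W_i^{(0)}$ of finite $R\otimes_FK_i$-modules. Embed each $W_i^{(0)}$ in an injective $R\otimes_FK_i$-module $E_i$.

If $V\subseteq E_i$ is finite, then $\Ext_R^1(S,V)$ has finite length over $K_i$, while $\Ext_R^1(S,(E_i)_\fin)=0$ by Theorem \ref{TH:injective}. We can therefore choose finite submodules $W_i^{(0)}\subseteq W_i^{(1)}\subseteq\cdots$ of $E_i$ such that, with $W^{(j)}=\bigoplus_i W_i^{(j)}$, the maps
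\[
\Ext_R^1(S,W^{(j)})\to\Ext_R^1(S,W^{(j+1)})
\]
are zero. Put $\Gamma=\prod_i\End_{K_i}(W_i^{(d)})$.

Let $M$ be a f.g.\ $R$-module. Its socle embeds in some power $(W^{(0)})^s$. Extending step by step along the socle series gives a map $M\to(W^{(d)})^s$, which is injective because the socle is essential. Thus every f.g.\ $R$-module embeds in a $\Gamma$-module. It follows that $M\to\Gamma\otimes_RM$ is injective for every f.g.\ module $M$, and hence, by passing to direct limits, for every module $M$. In particular $R\subseteq\Gamma$.

We finish with the usual description of dominions by tensor products (cf.\ \cite{Si}). Let $x=1\otimes1$ in the square-zero extension ring $\Gamma\oplus(\Gamma\otimes_R\Gamma)$. All elements of $R$ commute with $x$. If $\gamma\in\Gamma$ commutes with $x$, then $\gamma\otimes1=1\otimes\gamma$, so $1\otimes(\gamma+R)=0$ in $\Gamma\otimes_R(\Gamma/R)$. By the previous paragraph, $\gamma\in R$. Thus $R$ is the centralizer of $x$ in $\Gamma$.
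\end{proof}

A ring that is not artinian can be enlarged to an artinian one by adjoining Fitting decompositions. The next lemma supplies the finiteness we need.

\begin{lem}\label{LM:extfinite}
Let $P,P'$ be prime ideals of a left noetherian PI ring $R$, and put $Q=Q(P)$ and $Q'=Q(P')$. Then $\Ext_R^1(Q,Q')$ has finite length as a right $Q'$-module.
\end{lem}

\begin{proof}
Let $H$ be an $(R/P,Q')$-bimodule of finite length on the right. Choose a nonzero central $c\in R/P$ for which $cH$ has minimal length. Every nonzero central element of $R/P$ then acts surjectively, and hence bijectively, on $cH$. So $cH$ is a $Q$-module and $H=cH\oplus\ker c$. It follows that
\[
\Ext_{R/P}^1(Q,H)=0\qquad\text{and}\qquad\Hom_{R/P}(Q,H)\cong cH .
\]
Apply this to $H=Q'[P]$ and to $H=\Ext_R^1(R/P,Q')$. The lemma then follows from the change of rings exact sequence
\[
\Ext_{R/P}^1(Q,Q'[P])\to\Ext_R^1(Q,Q')\to\Hom_{R/P}\bigl(Q,\Ext_R^1(R/P,Q')\bigr).\qedhere
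\]
\end{proof}

\begin{thm}\label{TH:hull}
Let $R$ be left noetherian and multiplication-finite. Then $R$ embeds in an Artin algebra $\Gamma$ in such a way that the smallest semi-invariant subring $T\subseteq\Gamma$ containing $R$ is left artinian, and $R\to T$ is a ring epimorphism.
\end{thm}

\begin{proof}
By Theorem \ref{TH:main}, $R$ lies in a ring $\Gamma_0$ that is f.g.\ over an artinian central subring $C$. We may assume $\Gamma_0=RC$. Let $T$ be the smallest subring of $\Gamma_0$ that contains $R$ and is closed under $a\mapsto a^D$. Each element of $T$ is $\pi$-regular in $T$, with the same Drazin inverse. By \eqref{EQ:drazin}, the equalizer of two homomorphisms defined on $T$ is closed under $a\mapsto a^D$. If it contains $R$, it is therefore all of $T$. Thus $R\to T$ is an epimorphism.

Write $\Gamma_0/\Jac(\Gamma_0)=\prod_j\Gamma_j'$ with each $\Gamma_j'$ simple, and let $P_j$ be the kernel of $R\to\Gamma_j'$. Since $\Gamma_j'$ is generated by $R/P_j$ and central elements, $P_j$ is prime and $Q_j=Q(P_j)$ is a subring of $\Gamma_j'$. By \eqref{EQ:drazin}, the preimage of $Q_j$ in $\Gamma_0$ is closed under $a\mapsto a^D$, so it contains $T$. On the other hand, the image of $T$ in $\Gamma_j'$ contains $R/P_j$ and the inverses of its nonzero central elements. So this image is $Q_j$.

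Put $J=T\cap\Jac(\Gamma_0)$. Then $J$ is nilpotent, and $\bar T=T/J$ is a subdirect product of the finitely many simple rings $Q_j$, hence a product of some of them. Since $R\to T$ is an epimorphism, $R$-linear maps between $T$-modules are $T$-linear. Therefore
\[
\Hom_{\bar T}(J/J^2,\bar T)\cong\Ext_T^1(\bar T,\bar T)\subseteq\Ext_R^1(\bar T,\bar T).
\]
By Lemma \ref{LM:extfinite}, these right $\bar T$-modules have finite length. So $J/J^2$ has finite length on the left. The same then holds for $J^n/J^{n+1}$, a quotient of the $n$-th tensor power of $J/J^2$ over $\bar T$. Hence $T$ is left artinian.

Since $T\subseteq\Gamma_0$, it is multiplication-finite, and Theorem \ref{TH:semi} embeds it as a semi-invariant subring of an Artin algebra $\Gamma$. Any semi-invariant subring of $\Gamma$ containing $R$ contains $T$, because $R\to T$ is an epimorphism.
\end{proof}

\section{Counterexamples}\label{S:counter}

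We first answer the representability question, and then show that two hypotheses of Theorem \ref{TH:main} are needed.

Let $Z$ be a field and let $\varphi:Z\times Z\to Z$ be a derivation in each variable. Then
\[
a\varphi(b,c)-\varphi(ab,c)+\varphi(a,bc)-\varphi(a,b)c=0 .
\]
So the first order deformation $R_\varphi=Z\oplus Zt$, with product
\[
(a+bt)(a'+b't)=aa'+\bigl(ab'+ba'+\varphi(a,a')\bigr)t,
\]
is an associative ring. Its only one-sided ideals are $0$, $Zt$ and $R_\varphi$. Writing $\{a,a'\}=\varphi(a,a')-\varphi(a',a)$, we have
\begin{equation}\label{EQ:bracket}
[a+bt,a'+b't]=\{a,a'\}t .
\end{equation}
Thus $R_\varphi$ satisfies the identity $[[X_1,X_2],X_3]=0$.

\begin{prp}\label{PR:bracket}
The ring $R_\varphi$ is representable if and only if the derivations $\{a,-\}$, $a\in Z$, span a finite dimensional $Z$-space.
\end{prp}

\begin{proof}
The module $\Mult(R_\varphi)$ is generated by the identity and the operators $\ad r$. By \eqref{EQ:bracket}, the latter generate a submodule isomorphic to the given $Z$-space, on which $R_\varphi$ acts through $Z$. Since $R_\varphi$ contains the prime field of $Z$, Theorem \ref{TH:main} applies.
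\end{proof}

\begin{thm}\label{TH:counter}
Over every field $F$ there is a local PI algebra, of length $2$ as a left and as a right module over itself, that embeds in no Noether algebra. In particular, it is artinian and not representable.
\end{thm}

\begin{proof}
Take $Z=F(x_1,y_1,x_2,y_2,\dots)$ and
\[
\varphi(a,b)=\sum_{i\geq1}\frac{\partial a}{\partial x_i}\,\frac{\partial b}{\partial y_i}.
\]
The sum is finite for each pair $a,b$, and $R_\varphi$ is an $F$-algebra. Given a finite set $Y\subseteq R_\varphi$, choose $i$ such that $y_i$ occurs in no element of $Y$. Since $\{x_i,-\}=\partial/\partial y_i$, the operator $\ad x_i$ vanishes on $Y$ but not at $y_i$. So condition (c) of Theorem \ref{TH:main} fails, and hence so does (b).
\end{proof}

\begin{example}
The noetherian hypothesis cannot be dropped. The ring $F[s_1,s_2,\dots]/(s_1,s_2^2,s_3^3,\dots)$ is commutative, so it is multiplication-finite. It has nilpotent elements of unbounded index, so it embeds in no Artin algebra. It is also a quotient of a commutative domain, which is a representable ring.
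\end{example}

\begin{example}\label{EX:imperfect}
Condition (e) needs $F$ to be perfect. Let $F=\mathbb F_p(a)$, let $k$ be its perfect closure, and make $R=k[t]/(t^2)$ into an $F$-algebra via $a\mapsto a+t$. Then $R$ satisfies (a)--(d). Let $\psi:R\to\Mat_n(K)$ be an $F$-algebra homomorphism, with $K$ algebraically closed, so that $\psi(a+t)$ is a scalar $\alpha$. For a power $q\geq n$ of $p$, the matrix $N=\psi(a^{1/q})-\alpha^{1/q}$ satisfies $N^q=-\psi(t)$. Thus $N$ is nilpotent, so $N^n=0$ and $\psi(t)=0$.
\end{example}

\section{Applications}\label{S:apps}

Call a ring \emph{linear} if it embeds in an Artin algebra. By Theorem \ref{TH:main}, a left noetherian ring containing a field is linear if and only if it is representable.

\begin{cor}\label{CR:quotient}
Every quotient of a linear left noetherian ring is linear. If $R$ is a representable left noetherian ring, then every quotient of $R$ that contains a field is representable. In particular, this applies to all nonzero quotients when $R$ is an algebra over a field.
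\end{cor}

\begin{proof}
Combine Lemma \ref{LM:quotient} with Theorem \ref{TH:main}.
\end{proof}

The field is necessary here, as $\Z\to\Z/4$ shows. Accordingly, the assertions in the abstract and the preface that representability passes to quotients, extensions and endomorphism rings refer to rings containing a field. For arbitrary rings they hold with ``linear'' in place of ``representable''.

The next result is the analogue for representability of \cite[Th.\ 7.3, Cr.\ 7.4]{Fi}. For commutative $R$ containing a field, see \cite{RS} and \cite{GR}.

\begin{cor}\label{CR:end}
Let $R$ be a linear left noetherian ring.
\begin{enumerate}
\item[(i)] If $M\neq0$ is a f.g.\ $R$-module, then $\End_R(M)$ is linear.
\item[(ii)] If $R\to S$ is a ring homomorphism making $S\neq0$ a f.g.\ left $R$-module, then $S$ is linear.
\end{enumerate}
If $R$ contains a field, then $\End_R(M)$ and $S$ are representable.
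\end{cor}

\begin{proof}
(i) Embed $M$ in $\bigoplus_i W_i$ as in Corollary \ref{CR:modules}. Each $H_i=\Hom_R(M,W_i)$ has finite length over $K_i$, and $\End_R(M)$ acts faithfully on $\bigoplus_i H_i$ by precomposition. Thus it embeds in $\prod_i\End_{K_i}(H_i)^\op$. If $R$ contains a field, take $F$ to be the prime field and $r=1$.

(ii) The ring $S^\op\cong\End_S(S)$ is a subring of $\End_R(S)$.
\end{proof}

\begin{cor}\label{CR:omega}
Let $R$ be a left noetherian PI ring with center $C$. If $\Omega_{Z(P)/C}$ is finite dimensional over $Z(P)$ for every prime $P$, then $R$ is linear. In particular:
\begin{enumerate}
\item[(i)] If $R$ is f.g.\ as a $C$-algebra, then $R$ is linear.
\item[(ii)] If $R\neq0$ is an algebra of finite Gelfand--Kirillov dimension over a perfect field $F$, then $R$ embeds as an $F$-algebra in a matrix ring over a field.
\end{enumerate}
\end{cor}

\begin{proof}
The space $\Omega_{Z(P)/C}$ is the quotient of $\Omega_{Z(P)/\Z}$ by the span of the differentials coming from $C$. So (A) holds for the union $\mathcal Z$ of $C$ and a suitable finite set. Condition (B) holds for this $\mathcal Z$ because $\ad c=0$ for $c\in C$. Thus all primes are admissible, and $R$ is linear.

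(i) Fix a $Z(P)$-basis of $Q(P)$ containing $1$. Let $Z_1\subseteq Z(P)$ be the field generated by the image of $C$, the structure constants of the basis, and the coordinates of a finite set of generators of $R/P$ over $C$. Then $R/P$ lies in the $Z_1$-span of the basis, so $\Cent(R/P)\subseteq Z_1$ and $Z(P)=Z_1$. Hence $\Omega_{Z(P)/C}$ is finite dimensional.

(ii) The center of $R/P$ contains a transcendence basis of $Z(P)/F$. So the transcendence degree $d$ of this extension is at most the Gelfand--Kirillov dimension of $R$. Every f.g.\ subextension of $Z(P)/F$ is separably generated, and passing to the direct limit gives $\dim\Omega_{Z(P)/F}\leq d$. Now $\Omega_{Z(P)/C}$ is a quotient of $\Omega_{Z(P)/F}$, so $R$ is linear and Theorem \ref{TH:main}(e) applies.
\end{proof}

\section{Further Remarks}\label{S:further}

Two matters are not settled here.
\begin{enumerate}
\item[(1)] Over an imperfect field $F$, Theorem \ref{TH:main} decides whether a left noetherian $F$-algebra embeds as a ring in a matrix ring over a field. By Example \ref{EX:imperfect}, an $F$-linear embedding requires a further condition, which we have not determined.
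\item[(2)] The proof gives no explicit bound on the size of the matrices. For a left artinian algebra $R$, can this size be bounded in terms of the length of the $R$-module $\Mult(R)$ and the PI degrees of the simple quotients of $R$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{An} A.~Z. Anan'in, \emph{Representability of Noetherian finitely generated algebras}, Arch. Math. \textbf{59} (1992), 1--5.

\bibitem{Be} K.~I. Beidar, \emph{On A.~I. Mal'tsev's theorems on matrix representations of algebras}, Russian Math. Surveys \textbf{41} (1986), no.~5, 127--128.

\bibitem{BMM} K.~I. Beidar, W.~S. Martindale III and A.~V. Mikhalev, \emph{Rings with Generalized Identities}, Marcel Dekker, 1996.

\bibitem{Dr} M.~P. Drazin, \emph{Pseudo-inverses in associative rings and semigroups}, Amer. Math. Monthly \textbf{65} (1958), 506--514.

\bibitem{Fi} U.~A. First, \emph{Semi-invariant subrings}, J. Algebra \textbf{378} (2013), 103--132. Numbering follows the arXiv version.

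\bibitem{GR} B. Greenfeld and L. Rowen, \emph{Representability of Noetherian PI-algebras}, arXiv:2008.11041.

\bibitem{HKR} G. Hochschild, B. Kostant and A. Rosenberg, \emph{Differential forms on regular affine algebras}, Trans. Amer. Math. Soc. \textbf{102} (1962), 383--408.

\bibitem{Le} J. Lewin, \emph{A matrix representation for associative algebras. I}, Trans. Amer. Math. Soc. \textbf{188} (1974), 293--308.

\bibitem{Ma} W.~S. Martindale III, \emph{Prime rings satisfying a generalized polynomial identity}, J. Algebra \textbf{12} (1969), 576--584.

\bibitem{Mt} E. Matlis, \emph{Injective modules over Noetherian rings}, Pacific J. Math. \textbf{8} (1958), 511--528.

\bibitem{Ms} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian Rings}, Wiley, 1987.

\bibitem{RS} L. Rowen and L. Small, \emph{Representability of algebras finite over their centers}, J. Algebra \textbf{442} (2015), 506--524.

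\bibitem{Si} L. Silver, \emph{Noncommutative localizations and applications}, J. Algebra \textbf{7} (1967), 44--76.

\bibitem{Sm} L.~W. Small, \emph{An example in PI-rings}, J. Algebra \textbf{17} (1971), 434--436.

\end{thebibliography}

\end{document}
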